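\documentclass{llncs}

\usepackage{amsmath,amssymb,proof}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\Lp}[1]{\mathbf{L}^{\!+}_{#1}}
\newcommand{\Ls}[1]{\mathbf{L}^{\!*}_{#1}}
\newcommand{\Lcirc}{\Lp{\mathrm{circ}}}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\ind}[1]{(\mathrm{ind})_{#1}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\Rq}{\mathsf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}[1]{\langle #1 \rangle}

\begin{document}

\title{The Lambek Calculus with Iteration:\\ One Induction Rule for Each Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the presence of union, one induction rule for Kleene iteration proves all
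inclusions of regular languages (Kozen, Pratt) and simulates all cyclic
derivations (Kuznetsov, Das and Pous). We show that without additive
connectives neither task can be performed by any finite set of sound rules.
First, no finite set of first-order laws of finite algebras of binary
relations implies all theorems of the cyclic Lambek calculus with iteration.
Second, no finite set of laws of finite *-continuous algebras implies all
true inclusions between two-letter regular expressions built from product
and star, even if the laws may use divisions. Hence the multiplicative
fragment of action logic has no finite axiomatization by sound rules. We then
determine what is needed instead. Induction with step $k$ depends exactly on
the prime divisors of $k$, which gives a continuum of logics between the
inductive calculus and the cyclic one. A family of such rules proves all true
union-free regular inclusions if and only if every prime divides one of its
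steps.
\end{abstract}

\section{The Lambek Calculus with Iteration and Induction}

The Lambek calculus $\LL$~\cite{Lambek58} is the logic of a product, $\cdot$,
and its two divisions, $\BS$ and $\SL$. Kuznetsov~\cite{Kuz17} extended it by
{\em positive iteration,} $A^+$, in two ways: with an $\omega$-rule and with
cyclic derivations. The first system is $\Pi^0_1$-complete, so it has no
finitary presentation. The second one is recursively enumerable. In this paper
we ask whether its cycles can be traded for finitely many ordinary rules.

Types are built from variables by $\cdot$, $\BS$, $\SL$, and ${}^+$. Sequents
have the form $\Pi \to A$, with $\Pi$ a non-empty sequence of types. We start
from the axioms and rules of $\LL$, the cut rule, and three rules for iteration:
$$
\infer{\Pi \to A^+}{\Pi \to A}
\qquad
\infer{\Pi_1, \Pi_2 \to A^+}{\Pi_1 \to A & \Pi_2 \to A^+}
\qquad
\infer{\Gamma, A^+, \Delta \to C}{\Gamma, A, \Delta \to C & \Gamma, A, A^+, \Delta \to C}
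$$
We call the last one {\em unfolding.} In the cyclic calculus $\Lcirc$, a branch
may end in a repetition of the conclusion of an unfolding below it, provided
that the unfolded occurrence of $A^+$ is traced to the same occurrence in the
repetition.

For $k \ge 1$, {\em induction with step $k$} is the rule
$$
\infer[\ind{k}]{A^+ \to C}{A \to C & A^2 \to C & \ldots & A^k \to C & A^k, C \to C}
$$
taken from~\cite[Lemma~2]{Kuz17}. It is derivable in $\Lcirc$ with one cycle:
unfold $A^+ \to C$ $k$ times, and obtain the remaining goal $A^k, A^+ \to C$ by
cut from $A^+ \to C$ and the last premise. For a set $K$ of positive integers,
let $\Lp{K}$ be the calculus with finite, acyclic derivations that has $\ind{1}$
and all $\ind{k}$, $k \in K$. Thus, $\Lp{\varnothing}$ is the usual inductive
calculus together with unfolding, and $\Lp{K} \subseteq \Lcirc$ for every $K$.

We also need the version with {\em Kleene star,} $\Ls{K}$. It allows empty
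antecedents, has the unit constant $1$ with its usual rules, and includes
$$
\infer{\to A^*}{}
\qquad
\infer{\Pi \to A^*}{\Pi \to A^+}
\qquad
\infer{\Gamma, A^*, \Delta \to C}{\Gamma, \Delta \to C & \Gamma, A^+, \Delta \to C}
$$
Its types without divisions are regular expressions without union.

If the additive disjunction $\vee$ is available, all these calculi collapse
to Pratt's {\em action logic} $\ACT$~\cite{Pratt91}, or to its variant $\ACT^+$
with positive iteration. A single induction rule then simulates all cyclic
derivations~\cite{Kuz17,DasPous18} and proves all true regular
inclusions~\cite{Kozen94,Krob91,Pratt91}. These arguments use $\vee$ in
induction invariants, even when the goal sequent has no $\vee$. How to
axiomatize the fragments of $\ACT$ in restricted languages was left open
in~\cite[Section~1.2]{Kuz21}. For the multiplicative language we prove the
following.
\begin{enumerate}
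\item No finite set of axioms and rules that are sound for binary relations
on finite sets derives all theorems of $\Lcirc$ (Theorem~\ref{Th:rel}).
\item No finite set of axioms and rules that are sound for finite *-continuous
algebras derives all true inclusions between union-free regular expressions
(Theorem~\ref{Th:reg}).
\item The logics $\Lp{K}$ and $\Ls{K}$ are classified by the set of primes
dividing elements of $K$ (Theorem~\ref{Th:primes}). The logic $\Ls{K}$ proves all
true union-free inclusions exactly when this set contains every prime
(Theorem~\ref{Th:complete}).
\end{enumerate}

Primes and cyclic groups entered this subject with the theorem of
Redko~\cite{Redko64} and Conway~\cite{Conway71} that regular identities have no
finite {\em equational} basis. Crvenkovi\'c, Dolinka, and \'Esik~\cite{CDE01}
proved the same for union-free expressions. These theorems leave room for
inference rules, and with union one rule is indeed enough. Our lower bounds
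apply to rules, and even to arbitrary first-order axioms.

The loss of strength caused by removing $\vee$ was noticed in~\cite{Kuz20},
where iterated unfolding is added to the inductive calculus as the ``long
rule.'' That rule is available in all our systems. In first-order logic, cyclic
proofs were separated from one particular induction system by Berardi and
Tatsuta~\cite{BT19}, refuting a conjecture of Brotherston and
Simpson~\cite{BS11}. Our separation is propositional and holds against every
finite sound system.

\section{Models and Test Sequents}

An {\em algebra} is a partially ordered semigroup with divisions, that is,
$$ b \le a \BS c \iff ab \le c \iff a \le c \SL b, $$
and with a unary operation ${}^+$. In the language with star we also require a
unit and $a^* = \sup\{1, a^+\}$. Because of divisions, multiplication preserves
all existing suprema. Commas are read as products and $\to$ as $\le$.

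A rule is {\em sound} for an algebra if it preserves truth under each
valuation. A {\em model} of a calculus is an algebra for which all its axioms
and rules are sound. For example, the three rules for iteration say that
$a^+ = \sup\{a, aa^+\}$. By the Lindenbaum construction, $\Lp{K}$ and $\Ls{K}$
are complete for their models.

A {\em finite calculus} is a finite set of finitary axiom and rule schemata,
with metavariables for types and for sequences of types. Each sequence is either
empty or acts as a single product. Therefore, being a model of a given finite
calculus is expressed by one first-order sentence.

An algebra is {\em *-continuous} if $a^+ = \sup\{a^m \mid m \ge 1\}$ for all $a$.
A {\em finite relational algebra} is a family of binary relations on a finite
set, ordered by inclusion and closed under composition, its two divisions, and
transitive closure. In the language with star it also contains the identity and
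is closed under reflexive-transitive closure. Such algebras are *-continuous.
An element $a$ is {\em transitive} if $aa \le a$, and {\em reflexive} if $1 \le a$.

\begin{lemma}\label{Lm:basic}
In every model of $\Lp{\varnothing}$ the following holds.
\begin{enumerate}
\item $a^+$ is the least transitive element above $a$.
\item If $\ind{k}$ is sound, then $a^+ = \sup\{a^i,\ (a^k)^+ a^i \mid 1 \le i \le k\}$.
\item $\ind{km}$ is sound if{f} both $\ind{k}$ and $\ind{m}$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The element $d = a^+ \SL a^+$ satisfies $a \le d$ and $ad \le d$. By
$\ind{1}$, $a^+ \le d$, so $a^+$ is transitive. If $b \ge a$ is transitive,
then $ab \le b$, whence $a^+ \le b$.

2. The listed elements are below $a^+$ by statement~1. Let $c$ be an upper bound
for them, and let $d = (a^k)^+ \BS c$. Then $a, \dots, a^k \le d$ and
$a^k d \le d$. Hence $a^+ \le d$, and so $a^k a^+ \le c$. Unfolding $k$ times
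gives $a^+ \le c$.

3. The premises of $\ind{k}$, and those of $\ind{m}$, imply the premises of
$\ind{km}$. This gives one direction. Conversely, suppose that $a$ and $c$
satisfy the premises of $\ind{km}$. Then all positive powers of $a$ are
below $c$. For $1 \le i \le k$, the rule $\ind{m}$ applies to $a^k$ and
$c \SL a^i$ and yields $(a^k)^+ a^i \le c$. By statement~2, $a^+ \le c$.
\qed
\end{proof}

Our test sequents are union-free consequences of Conway's identity
$w^* = (w^p)^* (1 \vee w \vee \ldots \vee w^{p-1})$. Fix a prime $p$ and let
$n = p^2 - p$. The first sequent is an inclusion of regular languages:
\begin{equation}
\bigl((yz)^p\bigr)^* \to \bigl((yz)^{p^2}\bigr)^* \cdot (y^* z^*)^n. \tag{$\Rq_p$}
\end{equation}
The second one belongs to the language of $\Lcirc$. Write $U[y]$ for
$(U \cdot y) \SL y$, and let
$$
X = x \SL x, \qquad P = x[y][z] \SL x[z], \qquad Q = x[z][y] \SL x[y],
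\qquad B = (P \SL Q) \cdot X.
$$
The sequent is
\begin{equation}
B^{p^2},\ (B^p)^+,\ X^{n+1} \to (B^{p^2})^+ \cdot P^n \cdot X. \tag{$\Sq_p$}
\end{equation}

\begin{lemma}\label{Lm:derivable}
$\Rq_p$ is derivable in $\Ls{\{p\}}$, and $\Sq_p$ is derivable in $\Lp{\{p\}}$.
Moreover, $\Sq_p$ has a derivation in $\Lcirc$ with a single cycle.
\end{lemma}

\begin{proof}
Let $w = (yz)^p$, and let $c$ be the right-hand side of $\Rq_p$. Since $y^* z^*$
is above both $1$ and $yz$, we have $1, w, \dots, w^{p-1} \le c$. Also
$w^p c \le c$, and so $w^p \le c$. By $\ind{p}$, $w^+ \le c$, and therefore
$w^* \le c$.

For $\Sq_p$, notice that $x \le x[y]$ and $X \cdot x[z] \cdot z \le xz$. Thus,
$X \cdot x[z] \le x[z] \le x[y][z]$, which means $X \le P$. Symmetrically,
$X \le Q$, whence $B \le P$. As $X$ is transitive,
$$
B^j X^{n+1} = B^j X^{n-j} X^{j+1} \le P^n X \qquad (0 \le j \le n),
$$
where factors with exponent $0$ are omitted. Now let $w = B^p$, let $b$ be the
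right-hand side of $\Sq_p$, and let $c = w^p \BS b \SL X^{n+1}$. The displayed
inequality gives $w^i \le c$ for $1 \le i < p$ (take $j = pi$) and for $i = p$
(take $j = 0$). From $w^p b \le b$ we get $w^p c \le c$. One application of
$\ind{p}$ yields $w^+ \le c$, which is $\Sq_p$. No other induction was used.
\qed
\end{proof}

Both families of countermodels will have a very simple iteration. Call an
algebra {\em flat} if
\begin{itemize}
\item it has a least element $\bot$ and a greatest element $\top$, and
$a\top = \top a = \top$ for $a \ne \bot$;
\item everything below a transitive element other than $\top$ is transitive;
\item $a^+ = a$ for transitive $a$, and $a^+ = \top$ otherwise.
\end{itemize}

\begin{lemma}\label{Lm:flat}
A flat algebra is a model of $\Lp{\varnothing}$. The rule $\ind{k}$ is sound for
it, provided that $a$ is transitive whenever $a^k$ is transitive and different
from $\top$.
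\end{lemma}

\begin{proof}
Since $\bot$ is transitive, $a^+ = \sup\{a, aa^+\}$ holds in both cases of the
definition. Suppose that $a \le c$ and $a^k c \le c$. To show $a^+ \le c$, we may
assume $a \ne \bot$ and $c \ne \top$. Then $\top c = \top \not\le c$, so the
transitive element $c \SL c$ is not $\top$. It is above $a^k$. Hence $a^k$ is
transitive and not $\top$, and by the proviso $a^+ = a \le c$. For $k = 1$ the
proviso is trivial.
\qed
\end{proof}

Let $(\Mf_N)_{N \ge 4}$ be a family of models of $\Lp{\varnothing}$ whose
elements are coded by tuples of integers. We call it a {\em Presburger family}
if the set of codes, the order, and the graph of the product are defined by fixed
first-order formulae over $(\ZZ, +, <)$, with $N$ as a free variable.

\begin{lemma}\label{Lm:transfer}
Let $(\Mf_N)$ be a Presburger family. If a first-order sentence $\varphi$ holds
in $\Mf_q$ for all primes $q \ge 5$, then it holds in $\Mf_{p^2}$ for all
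sufficiently large primes~$p$.
\end{lemma}

\begin{proof}
Equality, divisions, the unit, and both iterations are first-order definable
from order and product (for ${}^+$, by Lemma~\ref{Lm:basic}). So
$\{N \mid \Mf_N \models \varphi\}$ is definable in Presburger arithmetic, and
therefore ultimately periodic~\cite{GS66}. Let $d$ be a period. For a large
prime $p$, the number $p^2$ is beyond the preperiod and is coprime with $d$. By
Dirichlet's theorem, there are arbitrarily large primes $q \equiv p^2 \pmod d$.
\qed
\end{proof}

It remains to construct families in which iteration is the intended one for
prime $N$, but refutes a test sequent for $N = p^2$.

\section{Cycles Cannot Be Replaced by Finitely Many Rules}

Let $N \ge 4$. An {\em arc} is the image in $\ZZ_N$ of an interval of integers,
possibly empty. Arcs are closed under elementwise sum, negation, and complement.
Hence they are also closed under
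$$
\beta \ominus \alpha = \{c \mid c + \alpha \subseteq \beta\},
$$
which is the complement of $(\ZZ_N \setminus \beta) + (-\alpha)$.

The cycle $\ZZ_{3N}$ can be cut into consecutive triples in three ways. We
describe them by maps $f_0, f_1, f_2 \colon \ZZ_{3N} \to \ZZ_N$, where
$f_u(t) = \lfloor (t+u)/3 \rfloor$. As $t$ runs over any one fibre of $f_u$, the
difference $f_v(t) - f_u(t)$ runs over the arc
$$
\delta_{uv} = \begin{cases}
\{0\} & \text{if } u = v,\\
[0,1] & \text{if } u < v,\\
[-1,0] & \text{if } u > v.
\end{cases}
$$
For an arc $\alpha$ and $u, v \in \{0,1,2\}$, define a relation on $\ZZ_{3N}$:
$$
\rel{u, \alpha, v} = \{(s,t) \mid f_v(t) - f_u(s) \in \alpha\}.
$$
In particular, $E_u = \rel{u, \{0\}, u}$ is an equivalence relation.

\begin{lemma}\label{Lm:calc}
Let $R = \rel{u, \alpha, v}$ and $R' = \rel{u', \beta, v'}$. Then
$R \subseteq R'$ if{f} $\delta_{u'u} + \alpha + \delta_{vv'} \subseteq \beta$, and
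\begin{align*}
R \cdot R' &= \rel{u,\ \alpha + \delta_{vu'} + \beta,\ v'},\\
R' \SL R &= \rel{u',\ \beta \ominus (\alpha + \delta_{vv'}),\ u},\\
R \BS R' &= \rel{v,\ \beta \ominus (\delta_{u'u} + \alpha),\ v'}.
\end{align*}
\end{lemma}

\begin{proof}
As $(s,t)$ runs over $R$, the difference $f_{v'}(t) - f_{u'}(s)$ runs over
$\delta_{u'u} + \alpha + \delta_{vv'}$. This proves the first claim. For the
product, we look for an intermediate point $r$, and we can choose
$f_v(r) \in f_u(s) + \alpha$ and $f_{u'}(r) - f_v(r) \in \delta_{vu'}$
independently. Next, $(s,r) \in R' \SL R$ means that $(r,t) \in R$ implies
$(s,t) \in R'$. For such $t$, the difference $f_{v'}(t) - f_{u'}(s)$ runs over
$(f_u(r) - f_{u'}(s)) + \alpha + \delta_{vv'}$. This gives the formula for
$\SL$. The formula for $\BS$ is symmetric.
\qed
\end{proof}

Let $\Af_N$ consist of all relations $\rel{u,\alpha,v}$ and the identity $1$. It
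contains the empty relation $\bot$ and the full relation $\top$. In a non-empty
$R = \rel{u,\alpha,v}$ every row and every column has at least three elements, so
$R \BS 1 = 1 \SL R = \bot$. Thus, $\Af_N$ is closed under composition and
divisions. We {\em define} $R^+$ as $R$ if $R$ is transitive, and as $\top$
otherwise.

\begin{lemma}\label{Lm:A}
The algebras $\Af_N$ are flat and form a Presburger family. If $k$ is coprime
with $N$, then $\ind{k}$ is sound for $\Af_N$. If $N$ is prime, then $\Af_N$ is a
finite relational algebra. The sequent $\Sq_p$ fails in $\Af_{p^2}$.
\end{lemma}

\begin{proof}
Let $R = \rel{u,\alpha,v}$, where $\alpha$ is neither empty nor full. Such an arc
has a unique first element, so $c + \alpha \subseteq \alpha$ only for $c = 0$. By
Lemma~\ref{Lm:calc}, $R$ is transitive if{f} $\delta_{vu} + \alpha = \{0\}$, that
is, if{f} $u = v$ and $\alpha = \{0\}$. So the transitive elements of $\Af_N$ are
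$\bot$, $1$, $E_0$, $E_1$, $E_2$, and $\top$. By the inclusion criterion, only
$\bot$, $1$, and $E_u$ lie below $E_u$. Hence $\Af_N$ is flat. We also see that
$1 \cup R^+$ always belongs to $\Af_N$, so the star is defined. Next,
$$
R^m = \rel{u,\ \alpha + \underbrace{(\delta_{vu} + \alpha) + \ldots +
(\delta_{vu} + \alpha)}_{m-1},\ v}.
$$
If $R^k$ is transitive and not $\top$, then $u = v$ and $\alpha = \{c\}$, where
$kc = 0$. For $k$ coprime with $N$ this forces $c = 0$, and
Lemma~\ref{Lm:flat} applies.

If $R$ is not transitive, then $\delta_{vu} + \alpha$ contains some $c \ne 0$.
For prime $N$, the multiples of $c$ exhaust $\ZZ_N$, so $\bigcup_m R^m = \top$.
In this case ${}^+$ is the actual transitive closure.

Code $\rel{u,\alpha,v}$ by $u$, $v$, and the first element and the length of
$\alpha$, and give $1$ a separate code. Membership of $(s,t)$, $0 \le s,t < 3N$,
in the relation with a given code is Presburger definable: reduction modulo $N$
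is applied only to numbers bounded by a constant multiple of $N$. Inclusion and
composition are then defined by quantifying over points.

Finally, let $N = p^2$ and interpret $x, y, z$ as $E_0, E_1, E_2$. By
Lemma~\ref{Lm:calc}, $X = E_0$ and
\begin{align*}
x[y][z] &= \rel{0, [0,2], 2}, & x[z] &= \rel{0, [0,1], 2}, & P &= \rel{0, [0,1], 0},\\
x[z][y] &= \rel{0, [-1,1], 1}, & x[y] &= \rel{0, [0,1], 1}, & Q &= \rel{0, [-1,0], 0}.
\end{align*}
Here we use $N \ge 4$. Consequently, $B = \rel{0, \{1\}, 0}$. The relation $B^p$
is not transitive, so the left-hand side of $\Sq_p$ is $\top$. On the other hand,
$B^{p^2} = E_0$, and the right-hand side is $\rel{0, [0,n], 0}$. It differs from
$\top$, since $n + 1 < N$.
\qed
\end{proof}

\begin{theorem}\label{Th:rel}
Let $\varphi$ be a first-order sentence true in all finite relational algebras.
For every sufficiently large prime $p$, the sequent $\Sq_p$ fails in a finite
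model of $\varphi$. In particular, no finite calculus that is sound for finite
relational algebras derives all theorems of $\Lcirc$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lm:A}, $\varphi$ holds in $\Af_q$ for all primes $q \ge 5$. By
Lemma~\ref{Lm:transfer}, for large $p$ it holds in $\Af_{p^2}$, where $\Sq_p$
fails. For the second claim, let $\varphi$ express soundness of the calculus, and
recall Lemma~\ref{Lm:derivable}.
\qed
\end{proof}

The relations $\rel{u,\alpha,v}$ are also closed under converse and complement.
Dropping $1$ from $\Af_N$, we see that in the language without unit and star the
theorem remains true when $\varphi$ may use these two operations as well.

\section{Regular Expressions without Union}

The sequents $\Sq_p$ use divisions. Now we show that finite calculi already fail
on the regular inclusions $\Rq_p$. For this we need two transitive elements whose
product acts as a rotation. They will be the maps that round an integer up to an
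odd number and up to an even number. Monotone maps on $\ZZ$, with their adjoints,
are Lambek's example of a pregroup~\cite{Lambek99}; for periodic ones
see~\cite{GG24}. Our algebras consist of intervals of such maps, wrapped around a
circle.

Consider monotone maps $f \colon \ZZ \to \ZZ$ with $f(t+2) = f(t) + 2$. As
$f(1) - f(0) \in \{0,1,2\}$, such a map either is a translation or takes values of
one parity only. Let $T$ be the set of all these maps, except for translations by
odd numbers. It is a monoid under composition, $(fg)(t) = f(g(t))$, and we order
it pointwise. Addition of an even constant commutes with composition on both
sides. The adjoints
$$
f^\ell(t) = \min\{s \mid f(s) \ge t\}, \qquad f^r(t) = \max\{s \mid f(s) \le t\}
$$
satisfy $f^\ell f \le \id \le f f^\ell$ and $f f^r \le \id \le f^r f$. They belong
to $T$, since a map with an odd translation as its adjoint is itself an odd
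translation.

On the image of $f \in T$, the difference $f(t) - t$ is an even constant, which we
denote by $2\rho(f)$. Thus,
\begin{equation}\label{Eq:rho}
f^m = f + 2(m-1)\rho(f), \qquad \rho(f + 2i) = \rho(f) + i, \qquad \rho(f^m) = m\rho(f).
\end{equation}
The first equality shows that $f \le g$ implies $\rho(f) \le \rho(g)$. If
$\rho(f) = 0$, then $f$ fixes its image and moves the remaining points, if there
are any, either all by $+1$ or all by $-1$. So in this case $f$ is comparable with
$\id$ and differs from it by at most~$1$.

An {\em interval} is a set $[f,g] = \{h \in T \mid f \le h \le g\}$, where
$f, g \in T$ and $f \le g$. Let $[f,g] \cdot [f',g'] = [ff', gg']$. The
inequalities for adjoints give, for every interval~$J$,
\begin{equation}\label{Eq:res}
\begin{aligned}
{}[f,g] \cdot J \subseteq [f',g'] &\iff J \subseteq [f^\ell f',\, g^r g'],\\
J \cdot [f,g] \subseteq [f',g'] &\iff J \subseteq [f' f^r,\, g' g^\ell],
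\end{aligned}
\end{equation}
where the sets on the right may be empty.

Fix $N \ge 4$. Call $[f,g]$ {\em wide} if $f + 2(N-1) \le g$, and {\em narrow}
otherwise. An interval containing a wide one is wide, and so is any product with
a wide factor. The elements of $\Bf_N$ are
\begin{itemize}
\item narrow intervals, where $I$ is identified with $I + 2Ni$ for all $i \in \ZZ$;
\item a greatest element $\top$, which stands for all wide intervals;
\item a least element $\bot$, which is a zero for the product.
\end{itemize}
For narrow intervals, let $I \le J$ if $I + 2Ni \subseteq J$ for some $i$. This is
a partial order, because $I + 2Ni \subseteq I$ forces $i = 0$. We obtain an
ordered monoid with unit $[\id,\id]$.

This monoid has divisions. For narrow $I$ and $I'$, the element $I \BS I'$ is
given by~\eqref{Eq:res}, with the empty set read as $\bot$. If this set is
non-empty, it is narrow, since its product with $I$ is contained in $I'$. In the
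remaining cases, $a \BS b = \top$ if $a = \bot$ or $b = \top$, and
$a \BS b = \bot$ otherwise. The other division is symmetric. As before, let
$a^+ = a$ for transitive $a$, and $a^+ = \top$ otherwise.

\begin{lemma}\label{Lm:B}
The algebras $\Bf_N$ are finite flat models of $\Ls{\varnothing}$ and form a
Presburger family. If $k$ is coprime with $N$, then $\ind{k}$ is sound for
$\Bf_N$. If $N$ is prime, then $\Bf_N$ is *-continuous. The sequent $\Rq_p$ fails
in $\Bf_{p^2}$.
\end{lemma}

\begin{proof}
Throughout the proof, $I = [f,g]$ is narrow.

{\em Induction.} By~\eqref{Eq:rho}, $I^2 + 2Ni \subseteq I$ means
$\rho(f) \ge -Ni \ge \rho(g)$. Since $\rho(f) \le \rho(g)$, the element $I$ is
transitive if{f} $\rho(f) = \rho(g) \in N\ZZ$. This property passes to
subintervals, so $\Bf_N$ is flat. For $k$ coprime with $N$ it also passes from
$I^k$ to $I$, so Lemma~\ref{Lm:flat} applies.

{\em Star.} We have to show that $\sup\{1, I\}$ exists for transitive $I$. Choose
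the representative with $\rho(f) = \rho(g) = 0$. We claim that
$$
I^* = [\min(f, \id),\ \max(g, \id)].
$$
This interval is narrow and contains $\id$ and $I$. Take any narrow upper bound of
$1$ and $I$, and its representative $[f',g']$ that contains $\id$. Then
$I + 2Ni \subseteq [f',g']$ for some $i$. If $i \ge 1$, then
$g' \ge g + 2N \ge \id + 2N - 1 \ge f' + 2N - 1$, which contradicts narrowness.
The case $i \le -1$ is symmetric. So $i = 0$, and the claim follows.

{\em *-continuity.} Let $N$ be prime and let $I$ be non-transitive. We show that
$\top$ is the only upper bound for the powers of $I$. If $\rho(f) < \rho(g)$, then
$I^m$ is wide for large $m$. Otherwise $\rho(f) \notin N\ZZ$. By~\eqref{Eq:rho}, a
narrow upper bound would contain $f + 2j$ for integers $j$ from all residue
classes modulo $N$. Two of these integers differ by at least $N - 1$, so the bound
would be wide.

{\em Definability.} Code $I$ by $(f(0), f(1), g(0), g(1))$, choosing the
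representative with $0 \le f(0) < 2N$. By narrowness, all four numbers lie between
$0$ and $4N$. In particular, $\Bf_N$ is finite. Composition is Presburger
definable, since $f(t) = f(t \bmod 2) + 2\lfloor t/2 \rfloor$. So are inclusion and
wideness. To compare two codes or to normalize their product, one needs shifts
$2Ni$ only for $|i|$ bounded by an absolute constant, which gives a finite
disjunction.

{\em Refutation.} Let $N = p^2$. Let $h_1$ round up to an odd number and $h_2$ to
an even one; both have $\rho = 0$. Interpret $y$ as $[h_1,h_1]$ and $z$ as
$[h_2,h_2]$. Then $y^* = [\id,h_1]$ and $z^* = [\id,h_2]$. We have
$h_1 h_2 = e + 2$, where $e$ rounds {\em down} to an odd number, and so
$(h_1 h_2)^m = e + 2m$ for $m \ge 1$. Since $\rho(e + 2m) = m$,
$$
\bigl((yz)^p\bigr)^* = \top, \qquad \bigl((yz)^{p^2}\bigr)^* = [e, \id],
\qquad (y^* z^*)^n = [\id,\ e + 2n].
$$
The right-hand side of $\Rq_p$ is $[e,\ e + 2n]$. It is narrow, because $n < N - 1$.
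\qed
\end{proof}

\begin{theorem}\label{Th:reg}
Let $\varphi$ be a first-order sentence in the language
$\le, \cdot, 1, \BS, \SL, {}^+, {}^*$ that is true in all finite *-continuous
algebras. For every sufficiently large prime $p$, the true regular inclusion
$\Rq_p$ fails in a finite model of $\varphi$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{Lm:transfer} and~\ref{Lm:B}.
\qed
\end{proof}

\begin{corollary}\label{Cor:fragments}
Consider the fragment of $\ACT$ in any language that contains $\cdot$ and ${}^*$
and is included in $\{\cdot, 1, \BS, \SL, {}^+, {}^*\}$. No finite calculus in this
language that is sound for finite action algebras derives all theorems of the
fragment. The same holds for the $\vee$-free fragment of $\ACT^+$.
\end{corollary}

\begin{proof}
The Dedekind -- MacNeille completion preserves products, divisions, and existing
suprema~\cite{GJKO07}. So it embeds each finite *-continuous algebra with unit
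into a finite action algebra, and the calculus is sound for the former too.
By Theorem~\ref{Th:reg}, it misses some $\Rq_p$, which is a theorem of $\ACT$. For
the second claim, all relations on a finite set form an action algebra, so
Theorem~\ref{Th:rel} applies. The sequents $\Sq_p$ are derivable in $\ACT^+$ by
Lemma~\ref{Lm:derivable} and~\cite[Lemma~2]{Kuz17}.
\qed
\end{proof}

For a concrete example, keep only the rules of $\ACT$ that do not mention
additives. They are sound for $\Bf_4$, so they do not derive
$((yz)^2)^* \to ((yz)^4)^* \cdot (y^* z^*)^2$.

\section{The Classification of Induction Rules}

\begin{theorem}\label{Th:primes}
For a set $K$ of positive integers and a prime $p$, the following are equivalent:
\begin{enumerate}
\item $p$ divides an element of $K$;
\item $\ind{p}$ is sound for all models of $\Lp{K}$;
\item $\Sq_p$ is derivable in $\Lp{K}$;
\item $\Rq_p$ is derivable in $\Ls{K}$.
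\end{enumerate}
Moreover, $\Lp{K} \subseteq \Lp{K'}$ if{f} every prime dividing an element of $K$
divides an element of $K'$. The same criterion holds for
$\Ls{K} \subseteq \Ls{K'}$.
\end{theorem}

\begin{proof}
Statement~1 implies~2 by Lemma~\ref{Lm:basic}, and~2 implies~3 and~4 by
Lemma~\ref{Lm:derivable}. If~1 fails, then all elements of $K$ are coprime with
$p^2$. By Lemmas~\ref{Lm:A} and~\ref{Lm:B}, $\Af_{p^2}$ and $\Bf_{p^2}$ are then
models of the respective calculi, and they refute~3 and~4. The inclusion criterion
follows, because by Lemma~\ref{Lm:basic} the rule $\ind{k}$ is equivalent to the
set of rules $\ind{p}$ for prime divisors $p$ of $k$.
\qed
\end{proof}

Thus, the logics between $\Lp{\varnothing}$ and $\Lcirc$ include a copy of the
lattice of all sets of primes. Now we show that, for regular inclusions, missing
primes are the only obstacle.

\begin{theorem}\label{Th:complete}
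The calculus $\Ls{K}$ derives all sequents $E \to F$ without divisions that are
true as inclusions of regular languages if{f} every prime divides an element
of~$K$.
\end{theorem}

The ``only if'' part follows from Theorem~\ref{Th:primes}. For the ``if'' part we
add formal unions to a model and apply Krob's theorem~\cite{Krob91}, which we
recall in the form given in~\cite{BE07}.

A {\em Conway semiring} is a semiring with an operation ${}^*$ such that
$$
(ab)^* = 1 + a(ba)^* b, \qquad (a+b)^* = a^* (ba^*)^*.
$$
Square matrices over it again form a Conway semiring. The entries of $M^*$ are
obtained from those of $M$ by the usual block formula, which uses only sum,
product, and star. By this formula, the upper left entry of $M^*$ is the star of
an element. The matrix star commutes with simultaneous permutations of rows and
columns. For a finite group $G$ and elements $a_g$, $g \in G$, consider the matrix
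$M = (a_{g^{-1}h})_{g,h \in G}$, with the unit of $G$ listed first. The {\em group
identity} for $G$ says that the first row of $M^*$ sums to $(\sum_g a_g)^*$. Krob's
theorem states that {\em a Conway semiring satisfying $1^* = 1$ and all group
identities satisfies every identity of regular languages.}

Suppose that every prime divides an element of $K$, and let $\Mf$ be a model of
$\Ls{K}$. By Lemma~\ref{Lm:basic}, all rules $\ind{k}$ are sound for $\Mf$. Since
products preserve suprema, $a^+ = aa^*$, and $a^*$ is the least reflexive
transitive element above $a$.

For finite sets $U, V \subseteq \Mf$, write $U \sqsubseteq V$ if every upper bound
of $V$ is an upper bound of $U$. This preorder is compatible with union. It is also
compatible with elementwise product: $c$ bounds $WU$ if{f} $w \BS c$ bounds $U$ for
all $w \in W$, and symmetrically on the other side. The quotient is an idempotent
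semiring $\Df$, with union as $+$. We regard $\Mf$ as an ordered submonoid of
$\Df$, identifying $a$ with $\{a\}$.

For $U = \{u_1, \dots, u_m\}$, let $U^* = (u_1^* \cdots u_m^*)^* \in \Mf$. This is the
least reflexive transitive upper bound of $U$ in $\Mf$. So the operation is well
defined on $\Df$, is monotone, extends the star of $\Mf$, and satisfies $1^* = 1$.
Furthermore:
\begin{itemize}
\item[$(\dagger)$] if $r \in \Mf$ is reflexive and transitive, then the elements
$U \sqsubseteq r$ form a subsemiring of $\Df$ closed under star.
\end{itemize}
The difficulty is that induction is available only for invariants from $\Mf$. The
next lemma, a restricted form of Boffa's rule~\cite{Boffa90}, shows that the
formal unions we need as invariants already belong to $\Mf$.

\begin{lemma}\label{Lm:union}
Let $V \subseteq \Mf$ be finite, $1 \sqsubseteq V$, and $VV \sqsubseteq V$. Suppose
that for every $v \in V$ there are $k \ge 1$ and a transitive $t \in \Mf$ with
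$v^k \le t \sqsubseteq V$. Then $V^* = V$ in $\Df$.
\end{lemma}

\begin{proof}
Let $v$, $k$, and $t$ be as above. For $1 \le i \le k$ we have $v^i \sqsubseteq V$
and $(v^k)^+ v^i \le t v^i \sqsubseteq V$. By Lemma~\ref{Lm:basic}, $v^+$ is the
supremum of these elements. Hence $v^+ \sqsubseteq V$, and then
$v^* \sqsubseteq V$. Let $s \in \Mf$ be the product of all $v^*$, $v \in V$, in any
order. Then $s \sqsubseteq V$, and $s$ is an upper bound of $V$. So $s = V$ in
$\Df$. It follows that $s$ is reflexive and transitive, and $V^* = s$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:complete}]
We check the conditions of Krob's theorem for $\Df$.

{\em Star of a product.} Let $r = (UV)^*$, $t = (VU)^*$, and $Z = 1 + UtV$. Since
$tVUt \sqsubseteq t$, we have $ZZ \sqsubseteq Z$, and each element $utv$ of $Z$ is
transitive. Lemma~\ref{Lm:union} gives $Z^* = Z$. As $UV \sqsubseteq Z$, we get
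$r \sqsubseteq Z$. By symmetry, $t \sqsubseteq 1 + VrU$. Therefore,
$Z \sqsubseteq 1 + UV + UVrUV \sqsubseteq r$.

{\em Star of a sum.} Let $u = U^*$, $w = (Vu)^*$, and $s = uw \in \Mf$. By the
identity just proved, $w = 1 + wVu$. Hence $wu = u + wVu \sqsubseteq s$, and
$ss = u(wu)w \le usw = s$. So $s$ is a reflexive transitive upper bound of $U + V$,
and $(U+V)^* \le s$. The converse inequality holds by~$(\dagger)$.

{\em Group identities.} Let $M = (U_{g^{-1}h})$ and $U = \sum_g U_g$. The matrix $M$
is invariant under left translations of $G$, and therefore so is $M^*$. Write
$M^* = (V_{g^{-1}h})$ and $V = \sum_g V_g$. We have to prove $V = U^*$.
By~$(\dagger)$, $V \sqsubseteq U^*$.

From $M^* = 1 + MM^*$ we get $1 + U \sqsubseteq V$. The unit matrix is its own star,
by the block formula. So the identity for the star of a sum gives
$$
M^* = (1 + M)^* = (M + 1)^* = M^* M^{**} \sqsupseteq M^* M^*.
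$$
In terms of entries, $V_g V_h \sqsubseteq V_{gh}$. In particular,
$VV \sqsubseteq V$. The upper left entry $t$ of $M^*$ is a star, so it is a
transitive element of $\Mf$, and $t \sqsubseteq V$. For $v \in V_g$ we have
$v^{|G|} \le t$, because $g^{|G|}$ is the unit of $G$. By Lemma~\ref{Lm:union},
$U^* \sqsubseteq V^* = V$.

Now suppose that the language of $E$ is included in that of $F$, reading $A^+$ as
$AA^*$. By Krob's theorem, $E + F = F$ holds in $\Df$. The embedding of $\Mf$ into
$\Df$ preserves product, unit, and star, and reflects the order. So $E \le F$ holds
in $\Mf$. Since $\Mf$ was an arbitrary model, $E \to F$ is derivable in $\Ls{K}$.
\qed
\end{proof}

\section{Further Work and Open Questions}

\begin{enumerate}
\item Let $K$ be the set of all primes. We do not know whether $\Lp{K}$ coincides
with $\Lcirc$ on sequents with divisions. The argument of~\cite{Kuz17} turns an
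isolated cycle into an application of $\ind{k}$, but it is not clear how to treat
overlapping cycles without additives. We also do not know whether $\ACT^+$ is
conservative over $\Lcirc$.
\item Our lower bounds concern rules that are sound for the stated classes of
algebras. These include all rules derivable with the $\omega$-rule and cut, such as
the two-sided induction of~\cite{Kuz17,Kuz18}. They do not cover rules that are
merely admissible, or sound only for languages. Can such rules give a finite
calculus?
\item In Theorem~\ref{Th:reg}, can finite *-continuous algebras be replaced by
finite relational ones, as in Theorem~\ref{Th:rel}?
\item Our countermodels are non-commutative, and our test sequents use the product.
We have not treated the commutative calculus or the fragment with one division.
\end{enumerate}

\end{document}
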